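\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\gpi}{\tilde{\pi}}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Weyl}{Weyl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{convention}[equation]{Convention}
\newtheorem{notation}[equation]{Notation}
\newtheorem{rem}[equation]{Remark}
\setlist{itemsep=0pt, topsep=2pt}

\title{Root graded groups of type $H_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Folding the root system $A_4$ onto $H_2$ turns the elementary linear group of degree $5$ over an associative ring $\ring$ into an $H_2$-graded group with root groups $\ring\times\ring$. We prove that every $H_2$-grading of a group is the folding of a unique $A_4$-grading, and hence is coordinatised by an associative ring. No stability or thickness hypothesis is needed, and every ring occurs. This extends the theorem of Berg and Wiedemann on $H_3$ and $H_4$ to all root systems of type $H$, by a proof that uses no computer calculations.
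\end{abstract}

\section{Introduction}

A grading of a group $G$ by a finite root system $\Phi$ is a generating family of subgroups $(U_\alpha)_{\alpha\in\Phi}$ which satisfy commutator relations and are permuted by Weyl elements. The basic problem is to find the algebraic structure that governs the commutators. For irreducible crystallographic root systems of rank at least~$3$, it was solved by Shi~\cite{Shi}, Wiedemann~\cite{Wie} and Voronetsky~\cite{Vor}. Berg and Wiedemann~\cite{BW} settled the two remaining root systems of rank at least~$3$. They showed that a grading of type $H_3$ or $H_4$ is coordinatised by $\ring\times\ring$ for a commutative ring $\ring$, and that it is the folding of a grading of type $D_6$ or $E_8$.

Their method does not reach $H_2$, because it extracts its identities, by computer, from a homotopy cycle of the longest word of $H_3$. The best result in rank~$2$ is due to M\"uhlherr and Weiss \cite[9.16]{MWpent}: a Tits pentagon subject to a thickness condition comes, by folding, from a free module of rank~$5$ over a ring of stable range~$1$. In terms of root gradings this makes two assumptions, since Tits pentagons correspond only to the \emph{stable} $H_2$-gradings \cite[Section~5]{MWrank2}. For instance, the natural $H_2$-grading of $\SL_5(\Z)$ lies outside its scope.

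We remove both assumptions. Our main result, Theorem~\ref{thm:main}, says that for every group $G$ and each of the pairs
\[ (X,H_\ell)=(A_4,H_2),\quad (D_6,H_3),\quad (E_8,H_4), \]
folding is a bijection from the $X$-gradings of $G$ to the $H_\ell$-gradings of $G$. It follows that every $H_2$-graded group is coordinatised by $\ring\times\ring$ for an associative ring $\ring$, which is unique up to isomorphism and may be arbitrary (Theorem~\ref{thm:coord}). In particular, this applies to the groups of all Tits pentagons. We also determine which quotients of Steinberg groups occur (Theorem~\ref{thm:stein}). For $\ell\ge3$, the fact that every grading is a folding is the theorem of Berg and Wiedemann, which we recover from rank~$2$ by a short argument.

The plan of refining an $H_2$-grading to a family of subgroups indexed by the non-reduced root system $GH_2$ comes from \cite{MWpent}. The difficulty in our setting is that Weyl elements are scarce: the axioms provide only one for each root, and the root elements that occur in Weyl elements need not generate the root groups. Our starting point is the classical device of comparing the two sides of a factorised Weyl element, as in \cite[Chapter~6]{TW} and \cite[Section~5]{BW}. From it we deduce that commuting with a single suitable root element forces commuting with two whole root groups (see~\ref{lem:key}). This yields a canonical subgroup $L_\alpha$ of each root group. Commutators of these subgroups provide complements $S_\alpha$, as we show by a computation with three roots that lie in no common half-plane (see~\ref{lem:three}).

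Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:weyl} we prove that the root groups of an $H_2$-grading are abelian and study the groups $L_\alpha$, and in Section~\ref{sec:split} we split the root groups. Section~\ref{sec:higher} carries the splitting over to $H_3$ and $H_4$. The main result is proved in Section~\ref{sec:main} and translated into coordinates in Section~\ref{sec:coord}.

\section{Preliminaries}\label{sec:prelim}

\begin{convention}
We write $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. Thus
\[ g^h=g[g,h]=[h,g^{-1}]g,\quad [gg',h]=[g,h]^{g'}[g',h],\quad [g,hh']=[g,h'][g,h]^{h'}. \]
For subgroups $A$ and $B$, the symbol $[A,B]$ denotes the subgroup generated by the commutators. Rings are associative and have an identity $1\ne0$. The reflection $\sigma_\alpha$ in a root $\alpha$ acts on the right. A \emph{subsystem} of a root system is its intersection with a linear subspace.
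\end{convention}

\begin{definition}[{\cite[2.5.2]{Wie}, \cite[3.4]{BW}}]\label{def:rgg}
Let $\Phi$ be a finite reduced root system and let $(U_\alpha)_{\alpha\in\Phi}$ be non-trivial subgroups of a group $G$. For $A\subseteq\Phi$, let $U_A$ be the subgroup generated by the $U_\alpha$ with $\alpha\in A$. The family is a \emph{$\Phi$-grading} of $G$ if the following hold.
\begin{enumerate}[(i)]
\item $U_\Phi=G$.
\item If $\alpha,\beta$ are non-proportional, then $[U_\alpha,U_\beta]\le U_A$ for $A=\Phi\cap(\R_{>0}\alpha+\R_{>0}\beta)$.
\item Each root $\alpha$ has an \emph{$\alpha$-Weyl element}: an element $w\in U_{-\alpha}U_\alpha U_{-\alpha}$ with $U_\beta^w=U_{\beta^{\sigma_\alpha}}$ for all $\beta\in\Phi$.
\item $U_\Pi\cap U_{-\alpha}=1$ whenever $\Pi$ is a positive system and $\alpha\in\Pi$.
\end{enumerate}
We write $U_\alpha^\sharp$ for the set of $a\in U_\alpha$ such that $U_{-\alpha}aU_{-\alpha}$ contains an $\alpha$-Weyl element.
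\end{definition}

\begin{rem}\label{rem:basic}
We use three standard facts, see \cite[3.7, 3.8, 3.10]{BW}.
\begin{enumerate}[(a)]
\item Given (iii), it is enough to check (iv) for one positive system.
\item If $\Psi$ is a subsystem of $\Phi$, then $(U_\alpha)_{\alpha\in\Psi}$ is a $\Psi$-grading of $U_\Psi$.
\item If $w=uau'$ is an $\alpha$-Weyl element with $a\in U_\alpha$ and $u,u'\in U_{-\alpha}$, then so is $w^{-1}$, and $w=au'u^w=(u')^{w^{-1}}ua$ is also a $(-\alpha)$-Weyl element. Hence $U^\sharp_\alpha$ is closed under inversion, and $u,u'\in U^\sharp_{-\alpha}$.
\end{enumerate}
\end{rem}

\begin{notation}\label{not:fold}
Let $\ell\in\{2,3,4\}$ and let $X$ be $A_4$, $D_6$ or $E_8$, respectively. The roots of $H_\ell$ have length~$1$, and those of $X$ satisfy $\xi\cdot\xi=2$. We put $\tau\coloneqq(1+\sqrt5)/2$ and $GH_\ell\coloneqq H_\ell\cup\tau H_\ell$. We fix root bases $\Delta_H$ of $H_\ell$ and $\Delta_X$ of $X$.
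\end{notation}

The next result describes, at the level of roots, the embeddings of Coxeter groups in \cite{Mue}.

\begin{prop}[{\cite[4.8, 4.15, 4.17]{BW}}]\label{prop:pi}
There is a linear map $\gpi$ which restricts to bijections $X\to GH_\ell$ and $\Delta_X\to\Delta_H\cup\tau\Delta_H$ and has the following property. If $\alpha\in H_\ell$ and $\xi,\xi'\in X$ are the two roots with images in $\{\alpha,\tau\alpha\}$, then $\xi\cdot\xi'=0$ and $\gpi(\eta^{\sigma_\xi\sigma_{\xi'}})=\gpi(\eta)^{\sigma_\alpha}$ for all $\eta\in X$.
\end{prop}

We fix such a map. We say that $\xi$ and $\xi'$ \emph{lie over} $\alpha$ and are \emph{partners} of each other. Since $\Delta_H\cup\tau\Delta_H$ is linearly independent over $\Z$, the map $\gpi$ is injective on the root lattice of $X$.

\begin{definition}\label{def:fold}
The \emph{folding} of an $X$-grading $(V_\xi)_{\xi\in X}$ is the family $(U_\alpha)_{\alpha\in H_\ell}$ with $U_\alpha\coloneqq V_\xi V_{\xi'}$, where $\xi$ and $\xi'$ are the roots over $\alpha$.
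\end{definition}

A folding satisfies Axioms (i), (ii) and (iii) of~\ref{def:rgg} by \cite[4.24 and Appendix~A]{BW}. Axiom~(iv) is an extra hypothesis in \cite[4.32]{BW}. We show in~\ref{lem:iv} that it always holds.

\section{The action of Weyl elements in \texorpdfstring{$H_2$}{H2}-graded groups}\label{sec:weyl}

\begin{notation}\label{not:h2}
In this section and the next, we fix an $H_2$-grading of a group $G$. We number the roots $\chi_i$, $i\in\Z/10\Z$, in cyclic order and put $U_i\coloneqq U_{\chi_i}$. A $\chi_i$-Weyl element conjugates $U_j$ to $U_{2i+5-j}$.

For $0\le j-i\le4$, the set $U_{[i,j]}\coloneqq U_iU_{i+1}\cdots U_j$ is a subgroup. By Axiom~(iv), each of its elements is uniquely a product $x_i\cdots x_j$ with $x_k\in U_k$. We call $x_k$ its \emph{$k$-component}. Taking the $i$-component or the $j$-component is a homomorphism on $U_{[i,j]}$. A group element with subscript $k$ always belongs to $U_k$. Finally, we put
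\[ Z_i\coloneqq[U_{i-1},U_{i+1}]. \]
This is a central subgroup of $U_i$, because $U_i$ commutes with $U_{i-1}$ and $U_{i+1}$.
\end{notation}

\begin{rem}
For every $k$, the renumberings $j\mapsto k+j$ and $j\mapsto k-j$ turn an $H_2$-grading into an $H_2$-grading. We therefore state most results for particular indices and then use them, \emph{by symmetry}, for all images of these indices.
\end{rem}

\begin{notation}
We choose an arbitrary $\chi_1$-Weyl element $w=uav^{-1}$, where $a\in U_1$ and $u,v\in U_6$. It interchanges $U_2$ with $U_5$ and $U_3$ with $U_4$, and
\begin{equation}\label{eq:weyl}
x^{ua}=(x^w)^v\qquad\text{for all }x\in G.
\end{equation}
By~\ref{rem:basic}(c), we have $u,v\in U_6^\sharp$, and every element of $U_6^\sharp$ can occur as $u$. Every element of $U_1^\sharp$ can occur as $a$.
\end{notation}

The first part of the following lemma is also contained in \cite[5.7]{BW}.

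\begin{lemma}\label{lem:weyl}
\begin{enumerate}[(a)]
\item If $x\in U_5$, then $x^a\in x^wU_3U_4x$.
\item If $x\in U_4$, then $x^a\in Z_2U_3x$.
\item If $x\in U_4$ commutes with $u$, then $x^a=x^wx$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a) and (c), we have $x^a=(x^w)^v$ by~\eqref{eq:weyl}. In (a), this element lies in $U_{[2,4]}x$ and in $x^wU_{[3,5]}$. In (c), it lies in $U_2U_3x$ and in $x^wU_4U_5$. Both assertions follow by comparing components.

For (b), put $z\coloneqq[x,u]\in Z_5$. Then $x^az^a=(x^w)^v\in U_{[3,5]}$. By (a), the $2$-component of $x^a$ is therefore $(z^w)^{-1}$, which lies in $Z_5^w=Z_2$.
\end{proof}

\begin{lemma}\label{lem:key}
If a central element of $U_i$ commutes with one element of $U_{i-2}^\sharp\cup U_{i+2}^\sharp$, then it centralises $U_{i-2}$ and $U_{i+2}$.
\end{lemma}
\begin{proof}
By symmetry, we may assume that the element $x$ lies in the centre of $U_4$ and commutes with $u$. Then $x^a=x^wx$, and $x^w$ is central in $U_3$. Let $t_2\in U_2$ be arbitrary. By~\ref{lem:weyl}(a), there is $t\in U_5$ with $t^a=t_2t_3t_4t$ for some $t_3,t_4$. As $x^a$ and $t^a$ commute, we have $(x^wx)^{t_2t_3t_4}=(x^wx)^{t^{-1}}$. Since $[x,t_2]\in Z_3$ is central in $U_{[2,4]}$, this equation reads
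\[ x^w[x,t_2]\cdot x=x^w\cdot[x^w,t^{-1}]x. \]
The $3$-components give $[x,t_2]=1$. So $x$ centralises $U_2$. In particular, it commutes with an element of $U_2^\sharp$, and by symmetry it centralises $U_6$.
\end{proof}

\begin{prop}\label{prop:abelian}
For all $i$, the group $Z_i$ centralises $U_{i-2}$ and $U_{i+2}$, and $U_i$ is abelian.
\end{prop}
\begin{proof}
Let $x\in U_4$. By~\ref{lem:weyl}(b), we have $x^a=y_2y_3x$ with $y_2\in Z_2$. Any $t_2\in U_2$ commutes with $a$, $y_2$ and $y_3$, so
\[ [t_2,x]^a=[t_2,y_2y_3x]=[t_2,x]. \]
Hence $a$ centralises $Z_3$, and the first assertion follows from~\ref{lem:key}.

In particular, $Z_2$ is central in $U_{[2,4]}$. For every $t_3\in U_3$, the element $t_3^a\in t_3Z_2$ commutes with $x^a=y_2y_3x$. It follows that $t_3$ commutes with $y_3$. Thus $y_2y_3$ is central in $U_{[2,4]}$. As $x$ was arbitrary, $a$ centralises $[U_4,U_4]$. So does $u$, because $x^u\in xZ_5$ and $Z_5$ is central in $U_4U_5$. For $c\in[U_4,U_4]$, we now get $c=c^a=c^wc$ from~\ref{lem:weyl}(c), so $c=1$.
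\end{proof}

\begin{definition}\label{def:L}
The \emph{long part} $L_i$ of $U_i$ consists of the elements of $U_i$ that centralise $U_{i-2}$ and $U_{i+2}$.
\end{definition}

By~\ref{prop:abelian}, the group $L_i$ contains $Z_i$ and is central in $U_{[i-2,i+2]}$. By~\ref{lem:key}, it is the centraliser in $U_i$ of any one element of $U_{i-2}^\sharp\cup U_{i+2}^\sharp$. Weyl elements permute the long parts. We use these facts without further reference.

\begin{lemma}\label{lem:dist3}
\begin{enumerate}[(a)]
\item The map $x\mapsto[x,a]$ is a bijection from $L_4$ to $L_3$. In particular, no non-trivial element of $L_4$ centralises $U_1$.
\item $[U_1,L_4]\le L_3$.
\item $[L_1,L_4]=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x\in L_4$ we have $[x,a]=x^w$ by~\ref{lem:weyl}(c), which proves (a).

Let $x\in L_4$ and $b\in U_1$. The element $x$ is central in $U_{[2,5]}$, and $b$ normalises this group. Hence $[x,b]=y_2y_3$ is central in $U_{[2,5]}$ as well. Since $y_3$ centralises $U_4$, so does $y_2$. That is, $y_2\in L_2$. For $c\in U_5^\sharp$ we have
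\[ y_2y_3=(y_2y_3)^c=y_2\cdot[y_2,c]\,y_3\cdot[y_3,c], \]
where $[y_3,c]\in U_4$, and $[y_2,c]\in L_3$ by (a) and symmetry. So both commutators are trivial. This gives $y_3\in L_3$ and, by (a), $y_2=1$. Thus (b) holds. By (b) and symmetry, $[L_1,L_4]\le L_3\cap L_2=1$.
\end{proof}

\begin{lemma}\label{lem:dist4}
\begin{enumerate}[(a)]
\item Let $b\in U_1$ and $x\in U_4$. If $b\in U_1^\sharp$ or $x\in U_4^\sharp$, then $[b,x]\in L_2L_3$.
\item $[U_1,L_5]\le L_2U_3U_4$.
\item $[L_1,L_5]\le U_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $b\in U_1$, $x\in U_4$ and $t\in U_5$. Write $x^b=y_2y_3x$ and $t^b=t_2t_3t_4t$, so that $y_2y_3=[b,x^{-1}]$ and $t_2t_3t_4=[b,t^{-1}]$. Since $x^b$ and $t^b$ commute, $(x^b)^{t_2t_3t_4}=(x^b)^{t^{-1}}$. Assume that $y_2\in L_2$. Then this equation becomes
\[ y_2\cdot y_3[x,t_2]\cdot x=y_2\cdot[y_2,t^{-1}]y_3\cdot[y_3,t^{-1}]x, \]
and $[y_2,t^{-1}]\in L_3$ by~\ref{lem:dist3}(b). Comparing components, we find that
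\begin{equation}\label{eq:two}
[y_3,t^{-1}]=1\quad\text{and}\quad[x,t_2]=[y_2,t^{-1}]\qquad\text{if }y_2\in L_2.
\end{equation}

If $b\in U_1^\sharp$, then $y_2\in L_2$ by~\ref{lem:weyl}(b). As $t$ is arbitrary, \eqref{eq:two} gives $y_3\in L_3$. This proves one case of (a), and the other follows by symmetry.

Now let $b$ be arbitrary, let $t\in L_5$ and choose $x\in U_4^\sharp$. Then $y_2\in L_2$ by~(a). Hence $[x,t_2]=1$ by~\eqref{eq:two} and~\ref{lem:dist3}(c). So $t_2\in L_2$, which proves (b).

For (c), let $b\in L_1$ and $z\in L_5$, and write $z^b=z_2z_3z_4z$. By (b) and symmetry, $z_2\in L_2$ and $z_4\in L_4$. So $z_2z_3z_4$ is central in $U_{[2,4]}$. Let $t\in U_5$ be arbitrary, with $t^b=t_2t_3t_4t$ as before. Since $z^b$ and $t^b$ commute, the elements
\begin{align*}
(z^b)^{t_2t_3t_4}&=z_2\cdot z_3\cdot z_4[z,t_2]\cdot z,\\
(z^b)^{t^{-1}}&=z_2\cdot[z_2,t^{-1}]z_3\cdot[z_3,t^{-1}]z_4\cdot z
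\end{align*}
are equal. Here $[z,t_2]\in L_4$ and $[z_2,t^{-1}]\in L_3$ by~\ref{lem:dist3}(b). The $3$-components show that $z_2$ centralises $U_5$, so $z_2=1$ by~\ref{lem:dist3}(a). Thus $[L_1,L_5]\le U_3U_4$. By symmetry, $[L_1,L_5]\le U_2U_3$ as well.
\end{proof}

\section{The splitting of the root groups}\label{sec:split}

\begin{notation}
We keep the notation of Section~\ref{sec:weyl}. The \emph{short part} of $U_i$ is
\[ S_i\coloneqq[L_{i-2},L_{i+2}]. \]
It is contained in $U_i$ by~\ref{lem:dist4}(c).
\end{notation}

Our aim is to show that $U_i=S_i\times L_i$ and to find the commutator relations between the twenty factors. Since $U_3$ commutes with $L_1$ and $L_5$, the commutator map $L_5\times L_1\to U_3$ is a homomorphism in each argument. We first look for elements that behave like units for this product.

\begin{definition}
Let $\varepsilon\in\{\pm1\}$. An element $z\in L_{i+4\varepsilon}$ is \emph{regular for $L_i$} if $b\mapsto[z,b]$ maps $L_i$ isomorphically onto a complement of $L_{i+2\varepsilon}$ in $U_{i+2\varepsilon}$. We denote the image by $[z,L_i]$.
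\end{definition}

\begin{lemma}\label{lem:assoc}
Let $z\in L_5$ and $t\in U_1$, and write $z^t=z_2z_3z_4z$. Then $[[z,b],t]=[z_4,b]$ for all $b\in L_1$.
\end{lemma}
\begin{proof}
Put $s\coloneqq[z,b]\in U_3$. By~\ref{lem:dist3}, the element $[z_4,b]$ lies in $L_2$ and commutes with $z$. It also commutes with $s$. Therefore
\[ z^{tb}=z_2z_3z_4[z_4,b]\,zs=z^ts\,[z_4,b],\qquad z^{bt}=(zs)^t=z^ts\,[s,t]. \]
As $U_1$ is abelian, these two elements are equal.
\end{proof}

\begin{prop}\label{prop:regular}
Some element of $L_5$ is regular for $L_1$. Moreover, $L_i=Z_i$ for all $i$.
\end{prop}
\begin{proof}
Choose $c\in U_4^\sharp$, and put $x\coloneqq c^{-1}$ and $z\coloneqq[x,u]\in L_5$. Write $z^a=z_2z_3z_4z$. By~\eqref{eq:weyl} and~\ref{lem:dist4}(a),
\[ x^az^a=(x^w)^v\in x^wL_4L_5. \]
Since $x^a\in U_2U_3x$, the $4$-component of the left-hand side is $xz_4$. Hence $z_4\in L_4c$. Now~\ref{lem:assoc} and~\ref{lem:dist3}(c) yield
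\[ [[z,b],a]=[c,b]\qquad\text{for all }b\in L_1. \]
By~\ref{lem:dist3}(a) and symmetry, $b\mapsto[c,b]$ is a bijection from $L_1$ to $L_2$. We have written it as the composite of the homomorphisms
\[ L_1\to U_3,\ b\mapsto[z,b]\qquad\text{and}\qquad U_3\to Z_2\le L_2,\ y\mapsto[y,a]. \]
The second one has kernel $L_3$. So $z$ is regular for $L_1$, and $Z_2=L_2$.
\end{proof}

So far, every comparison of components has taken place within five consecutive root groups. We now need a larger range, which Axiom~(iv) does not provide directly.

\begin{lemma}\label{lem:nine}
Let $k\le9$ and suppose that $x_1x_2\cdots x_k=1$, where $x_j\in U_j$. Then all $x_j$ are trivial.
\end{lemma}
\begin{proof}
We use induction on $k$, for all numberings at once. The case $k\le5$ is known, so let $k\ge6$. It suffices to show that $x_1=1$.

The element $g\coloneqq x_1x_2x_3x_4$ lies in the group $U_{[5,k]}$. Let $z\in L_5$ be regular for $L_1$. Then $[g,z]\in U_{[5,k]}$. We also have $[g,z]\in U_{[2,4]}$, because $U_{[1,5]}/U_{[2,4]}$ is abelian. The induction hypothesis for the indices $2,\dots,k$ gives $[g,z]=1$. Using~\ref{lem:dist3}(b), we obtain
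\[ z^{x_1}=z^{(x_2x_3x_4)^{-1}}=z^{x_2^{-1}}\in L_4z. \]
By~\ref{lem:assoc} and~\ref{lem:dist3}(c), it follows that $x_1$ centralises $[z,L_1]$. Hence it centralises $[z,L_1]L_3=U_3$, so $x_1\in L_1$. But then $[z,x_1]\in U_3\cap L_4=1$, and $x_1=1$ because $z$ is regular.
\end{proof}

\begin{lemma}\label{lem:three}
Let $x\in L_1$, $y\in L_5$ and $t\in L_7$. Put $s\coloneqq[x,y]\in S_3$ and $r\coloneqq[x,t]\in S_9$. Then $[r,s]=1$ and $[s,t]=[r,y]\in U_6$.
\end{lemma}
\begin{proof}
Since $y$ and $t$ commute, $xrs[s,t]=x^{yt}=x^{ty}=xsr[r,y]$. Therefore
\[ [r,s]\,[s,t]=[r,y]. \]
The three commutators lie in $U_{[0,2]}$, $U_{[4,6]}$ and $U_{[6,8]}$, respectively. By~\ref{lem:nine}, we have $U_{[0,2]}\cap U_{[4,8]}=1$, so $[r,s]=1$. Then $[s,t]=[r,y]\in U_{[4,6]}\cap U_{[6,8]}=U_6$.
\end{proof}

\begin{prop}\label{prop:split}
If $z\in L_1$ is regular for $L_5$, then $S_3=[z,L_5]$. Consequently, $U_i=S_i\times L_i$ for all $i$, and both factors are non-trivial.
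\end{prop}
\begin{proof}
Let $s=[x,y]$ with $x\in L_1$ and $y\in L_5$. Write $s=ls'$ with $l\in L_3$ and $s'=[z,y']$ for some $y'\in L_5$. Choose $t\in L_7$ regular for $L_3$. Then
\[ [s,t]=[l,t]^{s'}[s',t]. \]
Both $[s,t]$ and $[s',t]$ lie in $U_6$ by~\ref{lem:three}, so $[l,t]^{s'}\in U_6$. On the other hand, $[l,t]\in U_5$, so $[l,t]^{s'}\in U_4U_5$. Hence $[l,t]=1$, and $l=1$ by the choice of $t$. Thus the subgroup $[z,L_5]$ contains all generators of $S_3$, and $S_3=[z,L_5]$.

The decomposition now follows from~\ref{prop:regular} and symmetry. The factors are non-trivial because $U_3\ne1$ and $S_3\cong L_5\cong L_3$.
\end{proof}

\begin{lemma}\label{lem:short}
We have
\[ [S_3,L_8]=1,\qquad[S_3,S_6]=1,\qquad[S_3,L_7]\le S_6,\qquad[S_3,S_9]=1. \]
\end{lemma}
\begin{proof}
By~\ref{lem:dist3}(c), the group $L_8$ commutes with $L_1$ and $L_5$, hence with $S_3$. By symmetry, $S_6$ commutes with $L_1$. It also commutes with $L_5$, hence with $S_3$.

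For the third relation, let $s\in S_3$ and $t\in L_7$. Choose $z\in L_1$ regular for $L_5$, write $s=[z,y]$ with $y\in L_5$, and put $r\coloneqq[z,t]$. By~\ref{lem:three}, the element $r$ centralises all of $[z,L_5]=S_3$, and $[s,t]=[r,y]\in U_6$. As $y$ centralises $S_3$ too, so does $[s,t]$. Write $[s,t]=s'l$ with $s'\in S_6$ and $l\in L_6$. By the second relation, $l$ centralises $S_3$. By~\ref{lem:dist3}(c), it centralises $L_3$. So it centralises $U_3$, and $l=1$ by~\ref{lem:dist3}(a).

Finally, let $s\in S_3$, $x\in L_1$ and $t\in L_7$. Then $x^s=x$, and $t^s=et$ for some $e\in S_6$ by the third relation. Since $e$ commutes with $x$, we get $[x,t]^s=[x,et]=[x,t]$. The elements $[x,t]$ generate $S_9$.
\end{proof}

\begin{prop}\label{prop:golden2}
Put $V_{\chi_i}\coloneqq S_i$ and $V_{\tau\chi_i}\coloneqq L_i$, and put $V_\lambda\coloneqq1$ for all vectors $\lambda\notin GH_2$. Then $[V_\lambda,V_\mu]\le V_{\lambda+\mu}$ for all $\lambda,\mu\in GH_2$ with $\lambda+\mu\ne0$.
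\end{prop}
\begin{proof}
Equal or neighbouring root groups commute. Up to symmetry, the remaining pairs are listed in the following table. Each entry is a group containing the commutator in question, and the dashes mark the excluded case $\lambda+\mu=0$.
\[
\begin{array}{c|cccc}
 & j=3 & j=4 & j=5 & j=6\\ \hline
{[S_1,S_j]} & L_2 & 1 & 1 & -\\
{[S_1,L_j]} & 1 & L_3 & S_4 & 1\\
{[L_1,L_j]} & 1 & 1 & S_3 & -
\end{array}
\]
The first column holds by~\ref{def:L} and because $Z_2\le L_2$. The other entries come from~\ref{lem:dist3}, \ref{lem:short} and the definition of $S_3$. The four non-trivial entries agree with the assertion because
\[ \chi_1+\chi_3=\tau\chi_2,\quad \chi_1+\tau\chi_4=\tau\chi_3,\quad \chi_1+\tau\chi_5=\chi_4,\quad \tau\chi_1+\tau\chi_5=\chi_3. \qedhere \]
\end{proof}

\begin{rem}
A non-trivial element of $L_1$ cannot lie in $U_1^\sharp$, since it centralises $U_3$ and $U_3\ne L_3$. So $U_1^\sharp\ne U_1\setminus\{1\}$ in every $H_2$-grading. This recovers Tits' theorem that there are no Moufang pentagons \cite{Tits}.
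\end{rem}

\section{The splitting in higher rank}\label{sec:higher}

\begin{notation}
In this section, $\ell\in\{3,4\}$ and $(U_\alpha)_{\alpha\in H_\ell}$ is an $H_\ell$-grading of a group $G$. We put $W\coloneqq\Weyl(H_\ell)$ and choose $\rho_1,\rho_2,\rho_3\in\Delta_H$ with
\[ \rho_1\cdot\rho_2=-\tfrac12,\qquad\rho_2\cdot\rho_3=-\tfrac\tau2,\qquad\rho_1\cdot\rho_3=0. \]
\end{notation}

\begin{rem}\label{rem:orbits}
Every root base of a subsystem is $W$-conjugate to a subset of $\Delta_H$. Hence the subsystems of rank~$2$ have type $A_1\times A_1$, $A_2$ or $H_2$, and those of type $H_2$ are all conjugate. As $\Weyl(H_2)$ is transitive on $H_2$, the group $W$ is transitive on the pairs $(\Psi,\alpha)$ where $\Psi$ is an $H_2$-subsystem and $\alpha\in\Psi$. Every root occurs in such a pair.

Further, every ordered pair of roots at angle $2\pi/3$ is conjugate to $(\rho_1,\rho_2)$. Indeed, the two $A_2$-subdiagrams of $H_4$ are conjugate in the Weyl group of the $A_3$-subdiagram. Moreover, $-1\in W$, and the negative of the longest element of $\langle\sigma_{\rho_1},\sigma_{\rho_2}\rangle$ interchanges $\rho_1$ and $\rho_2$.
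\end{rem}

By~\ref{rem:basic}(b) and~\ref{prop:split}, each $H_2$-subsystem $\Psi$ containing a root $\alpha$ gives a decomposition of $U_\alpha$ into a short and a long part.

\begin{lemma}
This decomposition $U_\alpha=S_\alpha\times L_\alpha$ does not depend on $\Psi$.
\end{lemma}
\begin{proof}
By~\ref{rem:orbits}, the stabiliser of $\alpha$ in $W$ is transitive on the $H_2$-subsystems containing $\alpha$. It is generated by the reflections in roots $\beta$ orthogonal to $\alpha$ \cite[1.12]{Hum}. For such a root $\beta$, a $\beta$-Weyl element carries the decomposition defined by $\Psi$ to the one defined by $\Psi^{\sigma_\beta}$. But it centralises $U_\alpha$, because $\alpha$ and $\beta$ span a subsystem of type $A_1\times A_1$.
\end{proof}

\begin{prop}\label{prop:golden}
Put $V_\alpha\coloneqq S_\alpha$ and $V_{\tau\alpha}\coloneqq L_\alpha$ for $\alpha\in H_\ell$, and put $V_\lambda\coloneqq1$ for $\lambda\notin GH_\ell$. Then $[V_\lambda,V_\mu]\le V_{\lambda+\mu}$ for all $\lambda,\mu\in GH_\ell$ with $\lambda+\mu\ne0$.
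\end{prop}
\begin{proof}
Let $\alpha,\gamma\in H_\ell$ be the roots on the rays of $\lambda$ and $\mu$. If they lie in a common $H_2$-subsystem, which includes the case $\gamma=\pm\alpha$, we apply~\ref{prop:golden2}. If their angle is $\pi/3$ or $\pi/2$, then $U_\alpha$ and $U_\gamma$ commute. For the angle $2\pi/3$, we have to show that
\[ [S_\alpha,L_\gamma]=1,\qquad[S_\alpha,S_\gamma]\le S_{\alpha+\gamma},\qquad[L_\alpha,L_\gamma]\le L_{\alpha+\gamma}. \]

For the first relation, we may assume by~\ref{rem:orbits} that $(\alpha,\gamma)=(\rho_1,\rho_2)$. In the subsystem spanned by $\rho_2$ and $\rho_3$, the neighbours of $\rho_2$ are $-\rho_3$ and $\beta\coloneqq\tau\rho_2+\rho_3$. By~\ref{prop:regular},
\[ L_{\rho_2}=[U_{-\rho_3},U_\beta]=[S_{-\rho_3},S_\beta]. \]
The group $S_{\rho_1}$ commutes with $S_{-\rho_3}$ because $\rho_1\cdot\rho_3=0$. It commutes with $S_\beta$ by the last relation in~\ref{lem:short}, because $\rho_1\cdot\beta=-\tau/2=\cos(4\pi/5)$. So it commutes with $L_{\rho_2}$.

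Now let $c\in[S_\alpha,S_\gamma]$, and write $c=sl$ with $s\in S_{\alpha+\gamma}$ and $l\in L_{\alpha+\gamma}$. The group $L_{-\alpha}$ commutes with $S_\alpha$ by~\ref{lem:short}, and with $S_\gamma$ because $-\alpha$ and $\gamma$ form the angle $\pi/3$. So it centralises $c$. By the first relation, applied to the roots $-\alpha$ and $\alpha+\gamma$ in both orders, $L_{-\alpha}$ centralises $s$ and $S_{-\alpha}$ centralises $l$. Therefore $l$ centralises $U_{-\alpha}$. It also centralises $U_\alpha$, so it is fixed by an $\alpha$-Weyl element. This gives $l\in U_{\alpha+\gamma}\cap U_\gamma=1$ and proves the second relation. The same argument with $S$ and $L$ interchanged proves the third.
\end{proof}

\section{Folding is a bijection}\label{sec:main}

\begin{notation}
In this section, $\ell\in\{2,3,4\}$ and $X$ are as in~\ref{not:fold}. We denote by $\Pi$ the positive system of $X$ defined by $\Delta_X$, and by $\xi'$ the partner of a root $\xi\in X$. The roots in $\Pi$ are exactly those over the positive roots of $H_\ell$.
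\end{notation}

We first check that foldings are gradings. The weak hypothesis of the next lemma will be useful in~\ref{thm:stein}.

\begin{lemma}\label{lem:iv}
Let $(V_\xi)_{\xi\in X}$ be non-trivial subgroups of a group $G$ which satisfy Axioms (i), (ii) and (iii) of~\ref{def:rgg}. Assume that $V_\delta\cap V_{\Pi\setminus\{\delta\}}=1$ for all $\delta\in\Delta_X$. Then $(V_\xi)_{\xi\in X}$ is an $X$-grading, and its folding is an $H_\ell$-grading. In particular, the folding of every $X$-grading is an $H_\ell$-grading.
\end{lemma}
\begin{proof}
Any pair of roots with inner product~$1$ is conjugate to a pair $(\delta,\delta+\tilde\delta)$ with $\delta,\tilde\delta\in\Delta_X$. So the corresponding subgroups intersect trivially. We deduce:
\begin{equation}\label{eq:faithful}
\text{If $\xi\cdot\eta=1$ and $x\in V_{-\xi}$ centralises $V_\eta$, then $x=1$.}
\end{equation}
Indeed, $x$ also centralises $V_{-\eta}$. Hence it is fixed by an $\eta$-Weyl element and lies in $V_{-\xi}\cap V_{\eta-\xi}=1$.

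Let $\xi\in\Pi$, $x\in V_{-\xi}$ and $x'\in V_{-\xi'}$, and suppose that $g\coloneqq x'x\in V_\Pi$. We prove that $x=1$ by induction on the height of $\xi$. There is a root $\eta\in\Pi$ with $\eta\cdot\xi=1$ and $\eta\cdot\xi'\le0$, chosen as follows.
\begin{itemize}
\item If $\xi$ is simple, then so is $\xi'$. We take $\eta\coloneqq\xi+\delta$ for a neighbour $\delta$ of $\xi$ in the Dynkin diagram.
\item Otherwise $\xi=\eta+\zeta$ with $\eta,\zeta\in\Pi$. Since $\xi\cdot\xi'=0$, we can name the summands so that $\eta\cdot\xi'\le0$.
\end{itemize}
Let $y\in V_\eta$. Then $y$ commutes with $x'$, so $[g,y]=[x,y]\in V_{\eta-\xi}$. In the first case, this element lies in $V_\delta\cap V_{\Pi\setminus\{\delta\}}=1$, because $V_{\Pi\setminus\{\delta\}}$ is normal in $V_\Pi$ and contains $y$. In the second case, it lies in $V_{-\zeta}\cap V_\Pi$, which is trivial by induction. So $x=1$ by~\eqref{eq:faithful}.

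Interchanging $\xi$ and $\xi'$, we conclude that $V_\Pi\cap V_{-\xi}V_{-\xi'}=1$. By~\ref{rem:basic}(a), this is Axiom~(iv) both for $(V_\xi)_{\xi\in X}$ and for its folding. Finally, every $X$-grading satisfies our hypothesis, by Axiom~(iv) for the positive systems $\Pi^{\sigma_\delta}$.
\end{proof}

We come to the main result. For $\ell\in\{3,4\}$, the surjectivity statement is due to Berg and Wiedemann \cite[Section~10]{BW}.

\begin{theorem}\label{thm:main}
Let $G$ be a group and let $(X,H_\ell)$ be one of $(A_4,H_2)$, $(D_6,H_3)$ and $(E_8,H_4)$. Then folding is a bijection from the set of $X$-gradings of $G$ to the set of $H_\ell$-gradings of $G$. In particular, every $H_2$-grading is the folding of a unique $A_4$-grading.
\end{theorem}
\begin{proof}
The map is well defined by~\ref{lem:iv}.

\emph{Surjectivity.} Let $(U_\alpha)_{\alpha\in H_\ell}$ be an $H_\ell$-grading. For $\xi\in X$, we write $V_\xi$ for the group $V_{\gpi(\xi)}$ from~\ref{prop:golden2} or~\ref{prop:golden}. These groups are non-trivial, and $U_\alpha=V_\xi\times V_{\xi'}$ if $\xi$ lies over $\alpha$. It remains to verify the axioms for $(V_\xi)_{\xi\in X}$. Axiom~(i) is clear. Axiom~(ii) follows from~\ref{prop:golden2} and~\ref{prop:golden}, because $\gpi$ is linear and injective on the root lattice. Axiom~(iv) for $\Pi$ is inherited from the $H_\ell$-grading. By~\ref{rem:basic}(a), only Axiom~(iii) is left.

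Let $\xi$ lie over $\alpha$, and let $w$ be an $\alpha$-Weyl element. Since $\langle V_\xi,V_{-\xi}\rangle$ commutes with $\langle V_{\xi'},V_{-\xi'}\rangle$, we have
\[ w=mm'=m'm\qquad\text{with }m\in V_{-\xi}V_\xi V_{-\xi},\quad m'\in V_{-\xi'}V_{\xi'}V_{-\xi'}. \]
The short and long parts are defined in terms of the grading alone, so $w$ permutes them according to $\sigma_\alpha$. By~\ref{prop:pi}, this means that
\[ V_\eta^w=V_{\eta_2}\quad\text{for all }\eta\in X,\qquad\text{where }\eta_1\coloneqq\eta^{\sigma_\xi},\quad\eta_2\coloneqq\eta^{\sigma_\xi\sigma_{\xi'}}. \]
We claim that $V_\eta^m\le V_{\eta_1}$. If $\eta\cdot\xi=0$, then $m$ centralises $V_\eta$. If $\eta\cdot\xi'=0$, then $m'$ centralises $V_\eta$ and $\eta_2=\eta_1$. In both cases the claim follows.

Suppose that both inner products are non-zero. Then $\eta\notin\{\pm\xi,\pm\xi'\}$. The element $m$ normalises the abelian group $V_\eta V_{\eta_1}$, and $m'$ normalises the abelian group $V_{\eta_1}V_{\eta_2}$. Hence
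\[ V_\eta^m=V_{\eta_2}^{(m')^{-1}}\le V_\eta V_{\eta_1}\cap V_{\eta_1}V_{\eta_2}. \]
The images of $\eta,\eta_1,\eta_2$ under $\gpi$ are three distinct points on the line $\gpi(\eta)+\R\alpha$, which misses the origin. So these roots lie over three distinct roots in an open half-plane of a rank-$2$ subsystem bounded by $\R\alpha$. This subsystem must have type $H_2$. By the uniqueness of components, the intersection above is $V_{\eta_1}$, and the claim follows. Applying it to $w^{-1}$ gives the reverse inclusion. Thus $m$ is a $\xi$-Weyl element.

\emph{Injectivity.} Let $(U_\alpha)_{\alpha\in H_\ell}$ be the folding of some $X$-grading. Denote by $S'_\alpha$ and $L'_\alpha$ the root groups of this $X$-grading that correspond to $\alpha$ and $\tau\alpha$, so that $U_\alpha=S'_\alpha\times L'_\alpha$. We work in an arbitrary $H_2$-subsystem, numbered as in~\ref{not:h2}. None of $\chi_1+\tau\chi_3$, $\tau\chi_1+\chi_3$ and $\tau\chi_1+\tau\chi_3$ lies in $GH_\ell$, while $\chi_1+\chi_3=\tau\chi_2$. The commutator relations of the $X$-grading therefore give $L'_i\le L_i$ and $Z_i\le L'_i$ for all $i$. So $L'_i=L_i$ by~\ref{prop:regular}. Then $S_3=[L'_1,L'_5]\le S'_3$, and equality holds because both groups are complements of $L_3$. Hence the $X$-grading is determined by its folding.
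\end{proof}

\section{Coordinatisation and Steinberg groups}\label{sec:coord}

\begin{notation}\label{not:stein}
We keep $\ell$, $X$ and $\Pi$ from Section~\ref{sec:main}. For a ring $\ring$, commutative unless $X=A_4$, we denote by $\St_X(\ring)$ the Steinberg group with its generators $x_\xi(r)$, where $\xi\in X$ and $r\in\ring$. For $X=A_4$, we write $x_{ij}$ for $x_{e_i-e_j}$. In this case, the defining relations say that each $x_{ij}$ is additive and that
\[ [x_{ij}(r),x_{jk}(s)]=x_{ik}(rs)\ \text{ if }i\ne k,\qquad[x_{ij}(r),x_{kl}(s)]=1\ \text{ if }j\ne k,\ i\ne l. \]
It is classical that the subgroups $x_\xi(\ring)$ form an $X$-grading of $\St_X(\ring)$, and that those with $\xi\in\Pi$ generate a copy of the upper unipotent subgroup of the corresponding linear or Chevalley group \cite{Mil,Ste}.
\end{notation}

We use the coordinatisation theorem for simply-laced root systems in the following form.

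\begin{theorem}[{\cite{Shi}, \cite[Chapter~5]{Wie}, \cite[\S5]{Vor}}]\label{thm:shi}
Let $(V_\xi)_{\xi\in X}$ be an $X$-grading of a group $G$. Then there are a ring $\ring$, commutative unless $X=A_4$, and a homomorphism $\St_X(\ring)\to G$ which maps $x_\xi(\ring)$ isomorphically onto $V_\xi$ for every $\xi\in X$.
\end{theorem}

For $X=A_4$, we choose the numbering so that $\gpi$ sends $e_1-e_2,\dots,e_4-e_5$ to $\chi_1$, $\tau\chi_5$, $\tau\chi_1$, $\chi_5$. The index pairs of the roots that are sent to $\chi_i$ and $\tau\chi_i$ are then as follows, cf.\ \cite[4.3]{BW}.
\begin{equation}\label{eq:table}
\begin{array}{c|cccccccccc}
i&1&2&3&4&5&6&7&8&9&10\\ \hline
\chi_i&12&35&24&13&45&21&53&42&31&54\\
\tau\chi_i&34&14&15&25&23&43&41&51&52&32
\end{array}
\end{equation}

\begin{theorem}\label{thm:coord}
Let $(U_i)_{i\in\Z/10\Z}$ be an $H_2$-grading of a group $G$. Then there are a ring $\ring$ and a surjective homomorphism $\varphi\colon\St_{A_4}(\ring)\to G$ such that for each $i$, the map
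\[ \theta_i\colon\ring\times\ring\to U_i,\qquad(a,b)\mapsto\varphi\bigl(x_{jk}(a)x_{pq}(b)\bigr) \]
is an isomorphism, where $jk$ and $pq$ are the entries in column $i$ of~\eqref{eq:table}. For all $a,b,c,d\in\ring$, we have
\begin{align*}
[\theta_1(a,b),\theta_3(c,d)]&=\theta_2(0,ac),\\
[\theta_2(a,b),\theta_4(c,d)]&=\theta_3(0,-ca),\\
[\theta_3(a,b),\theta_5(c,d)]&=\theta_4(0,ac),\\
[\theta_1(a,b),\theta_4(c,d)]&=\theta_2(0,-cb)\,\theta_3(0,ad),\\
[\theta_2(a,b),\theta_5(c,d)]&=\theta_3(0,bc)\,\theta_4(0,-da),\\
[\theta_1(a,b),\theta_5(c,d)]&=\theta_2(bc,adb)\,\theta_3(-db,adbc)\,\theta_4(ad,-dbc).
\end{align*}
The numbered grading determines $\ring$ up to isomorphism, and every ring occurs.
\end{theorem}
\begin{proof}
The existence of $\ring$ and $\varphi$ follows from~\ref{thm:main} and~\ref{thm:shi}. By~\ref{not:stein}, the formulas may be checked in the group of upper unitriangular $(5\times5)$-matrices. There they are instances of
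\[ [1+A,1+B]=1+AB-BA+ABA-BAB+ABAB\qquad(A^2=B^2=0). \]
Every ring occurs, because the folding of $\St_{A_4}(\ring)$ is $H_2$-graded.

For the uniqueness, let $(\ring',\varphi')$ be a second such pair. The Steinberg relations give $L_i=Z_i=\theta_i(0,\ring)$ and then $S_i=\theta_i(\ring,0)$, and likewise for $\ring'$. So there are additive bijections $f_{jk}\colon\ring\to\ring'$ with $\varphi(x_{jk}(r))=\varphi'(x_{jk}(f_{jk}(r)))$. They satisfy $f_{13}(rs)=f_{12}(r)f_{23}(s)$. Hence left multiplication by $p\coloneqq f_{12}(1)$ and right multiplication by $q\coloneqq f_{23}(1)$ are bijections of $\ring'$, so $p$ and $q$ are units. From $f_{12}(s)q=pf_{23}(s)$ and $f_{12}(rs)q=f_{12}(r)f_{23}(s)$, we get $f_{12}(rs)=f_{12}(r)p^{-1}f_{12}(s)$. Thus $r\mapsto f_{12}(r)p^{-1}$ is an isomorphism of rings.
\end{proof}

\begin{theorem}\label{thm:stein}
Let $\ell\in\{2,3,4\}$. Up to isomorphism, the $H_\ell$-graded groups are exactly the groups $\St_X(\ring)/N$ with their folded root groups, where $\ring$ is a ring, commutative if $\ell\ge3$, and $N$ is a normal subgroup that meets every $x_\xi(\ring)$ trivially.
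\end{theorem}
\begin{proof}
Every $H_\ell$-graded group has this form by~\ref{thm:main} and~\ref{thm:shi}. Conversely, let $\ring$ and $N$ be as stated, and let $P$ be the nilpotent group generated by the $x_\xi(\ring)$ with $\xi\in\Pi$. The centre of $P$ is the root group of the highest root. Indeed, let $g\in P$ lie outside this root group, and let $\xi$ be a root of least height at which $g$ has a non-zero coordinate. There is $\delta\in\Delta_X$ with $\xi+\delta\in X$, and $[g,x_\delta(1)]$ has a non-zero coordinate at $\xi+\delta$.

So the normal subgroup $N\cap P$ of $P$ meets the centre trivially, and therefore $N\cap P=1$. The images of the groups $x_\xi(\ring)$ in $\St_X(\ring)/N$ thus satisfy the hypotheses of~\ref{lem:iv}.
\end{proof}

\begin{rem}
For odd $n\ge7$, folding $A_{n-1}$ produces $I_2(n)$-graded groups in the same way. We do not know whether all $I_2(n)$-gradings arise like this. Our proof that the root groups are abelian already depends on $n=5$.
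\end{rem}

\end{document}
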